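\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Tur}{\mathrm{T}}

\title{Introreducible subsets from an ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite set is introreducible if each of its infinite subsets computes it,
and introenumerable if each of them enumerates it. We give short,
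self-contained proofs of the two main theorems of Greenberg, Harrison-Trainor,
Patey and Turetsky about these sets. The first says that every uniformly
introenumerable set has a uniformly introreducible subset. Our proof uses
neither hyperarithmetic theory nor a Ramsey theorem. It also does not use the
uniformity of the hypothesis, and so it gives Cintioli's recent strengthening.
The second is the $\Pi^1_1$-completeness of introreducibility, which we obtain
from a finite injury construction with one kind of requirement and no
overspill.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a set can be enumerated from any infinite part of itself. Can we
turn enumeration into computation by passing to a subset? An infinite set
$A\subseteq\w$ is \emph{introenumerable} if it is c.e.\ in every infinite
$D\subseteq A$, and \emph{introreducible} if it is computable from every
such~$D$. Either property holds \emph{uniformly} if one program works for
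all~$D$.

Introreducibility goes back to Dekker and Myhill \cite{DM}. Jockusch
\cite{Joc} studied the uniform notions, and asked whether a uniformly
introenumerable set must contain a uniformly introreducible one. Some fifty
years later Greenberg, Harrison-Trainor, Patey and Turetsky
\cite[Theorem~1.4]{GHPT} showed that it must. Cintioli \cite{Cin} then removed
the uniformity from the hypothesis, answering \cite[Question~1.7]{GHPT}. Our
main purpose is to give a simple proof of the theorem in this stronger form.

\begin{theorem}\label{thm:subset}
Every introenumerable set has a uniformly introreducible subset.
\end{theorem}

We also simplify the proof of the other main result of \cite{GHPT}, their
Theorem~1.6. The second clause below is a little stronger than theirs, which
says only that $A$ is not introreducible.

\begin{theorem}\label{thm:complete}
To each linear ordering~$\LL$ we can assign an infinite set~$A$, co-c.e.\
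in~$\LL$ uniformly, so that:
\begin{itemize}
\item if $\LL$ is well-founded, then $A$ is uniformly introreducible;
\item if $\LL$ is ill-founded, then $A$ is not introenumerable.
\end{itemize}
\end{theorem}

Hence all four classes defined in the first paragraph are $\Pi^1_1$-complete,
both as classes of reals (under Borel reductions) and as sets of co-c.e.\
indices.

\subsection{Relation to earlier proofs}

The proof of the subset theorem in \cite{GHPT} measures by an ordinal how far a
finite set is from enumerating a number. These ranks depend on a reservoir,
which is thinned transfinitely until they stop changing. After a division into
two cases, the infinite subsets of a sparse set are shown to compute~$A$. The
whole construction is kept hyperarithmetic in~$A$, so that a self-modulus for
an iterated jump of~$A$ can then produce a set whose subsets compute that set
itself. Cintioli's proof takes the core of this argument
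\cite[Proposition~5.3]{GHPT} as an input, along with a result proved by forcing
with $\Sigma^1_1$ classes \cite[Corollary~3.13]{GHPT}. It adds fronts of high
rank, the clopen Ramsey theorem and a reconstruction argument.

We define the ranks using an ultrafilter, so they are fixed from the start and
there is no reservoir to thin. Let $R$ be the relation which compares ranks up
to that of the empty string. From~$R$ we compute a set~$C\subseteq A$ greedily,
and we show that every infinite subset of~$C$ computes all of~$R$, and
hence~$C$. There is no need to compute~$A$ along the way, or to bound the
complexity of anything. The only outside fact used is that every infinite
subset of~$\w$ belongs to a nonprincipal ultrafilter.

Several of the ideas are borrowed. The comparison of two ranks by alternately
extending two strings comes from the proof of \cite[Proposition~5.2]{GHPT}, and
is a form of stage comparison \cite{Mos}. Building a set greedily from a table
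which all of its infinite subsets can recover is the method of
\cite[Section~5]{Cin}. There the table comes from a clopen colouring and is
recovered with the help of~$A$. Labelling a tree by means of an ultrafilter is
a familiar way to prove the open Ramsey theorem (see \cite{Avi}), and our ranks
are the ultrafilter version of those of Baumgartner and Dordal \cite{BD}. What
we add is that the comparison relation can itself serve as the table, with no
extra oracle, and that this works under a hypothesis weak enough to be obtained
by a plain finite extension argument.

Section~\ref{sec:basics} defines the ranks, Section~\ref{sec:forcing} contains
the finite extension argument, and Section~\ref{sec:subsets} completes the
proof of Theorem~\ref{thm:subset}. Theorem~\ref{thm:complete} is proved in
Section~\ref{sec:completeness}, which does not use ranks.

The earlier proofs also give information about definability. For uniformly
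introenumerable~$A$, the proof in \cite{GHPT} yields a subset in
$\Delta^1_1(A)$; we recover this in Section~\ref{sub:refinements}. For
general~$A$, Cintioli obtains a nonempty $\Sigma^1_1(A)$ class of solutions.
We do not reprove that refinement, and we do not settle the following (compare
the discussion of complexity in \cite{Cin}).

\begin{question}
Must an introenumerable set~$A$ have a uniformly introreducible subset which is
hyperarithmetic in~$A$?
\end{question}

\section{Basics}\label{sec:basics}

\subsection{Notation}

A \emph{string} is an element of $\w^{<\w}$. We write $\seq{}$ for the empty
string, $\s\tau$ for concatenation, $\s x$ for $\s\seq{x}$, and $\preceq$ and
$\prec$ for initial segment and proper initial segment. The collection of
infinite subsets of~$A$ is $[A]^\w$, and $p_D$ is the increasing enumeration
of~$D$.

Let $W_e^\s$ be the set of numbers enumerated by the $e$th oracle machine in
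$|\s|$ steps, with oracle~$\s$ and queries below~$|\s|$. The relation
$n\in W_e^\s$ is computable and is preserved when $\s$ is extended. For
$f\in\w^\w$ we have $W_e^f=\bigcup_{\s\prec f}W_e^\s$. In this notation we
identify a finite or infinite set with its increasing enumeration. Thus the
sets c.e.\ in an infinite set~$D$ are exactly the sets~$W_e^D$.

\subsection{Ranks}

Let $\U$ be a nonprincipal ultrafilter on~$\w$. We say that a property holds
for \emph{most}~$x$ if the set of~$x$ which satisfy it belongs to~$\U$.

\begin{definition}\label{def:rank}
For a set of strings~$H$, define by recursion on the ordinals
\[
 H_\alpha = H\cup\Big\{\s : \s x\in\bigcup_{\beta<\alpha}H_\beta
 \text{ for most }x\Big\}.
\]
The \emph{rank} $r_H(\s)$ is the least $\alpha$ with $\s\in H_\alpha$. If there
is none then $r_H(\s)=\infty$, which is greater than every ordinal.
\end{definition}

The sets $H_\alpha$ increase with~$\alpha$, and the strings of rank~$0$ are
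exactly those in~$H$.

\begin{lemma}\label{lem:rank}
Let $\s\notin H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each ordinal~$\alpha$, most $x$ satisfy the equivalence
\[
 r_H(\s)\le\alpha \iff r_H(\s x)<\alpha .
\]
In particular, if $r_H(\s)<\infty$ then $r_H(\s x)<r_H(\s)$ for most~$x$.
\item If $r_H(\s)=\infty$ then $r_H(\s x)=\infty$ for most~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $r_H(\s)\le\alpha$ if and only if
$\{x : r_H(\s x)<\alpha\}\in\U$. If this set is not in~$\U$ then its complement
is, and (a) follows. For (b), apply (a) with an ordinal~$\alpha$ greater than
all of the ranks $r_H(\s x)$ which are not~$\infty$.
\end{proof}

\section{A forcing argument}\label{sec:forcing}

Different subsets of an introenumerable set may enumerate it by different
programs. Nevertheless, in terms of ranks a single program describes the set.
If none did, we could defeat the programs one at a time.

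\begin{proposition}\label{prop:describe}
If $A\in\U$ is introenumerable, then there is a computable set~$H$ of nonempty
strings such that $A=\{n : r_H(\seq{n})<\infty\}$.
\end{proposition}

\begin{proof}
Write $r_{e,n}$ for the rank associated with the set $\{\s : n\in W_e^\s\}$. It
suffices to find an index~$e$ and a string~$\rho$ such that for all~$n$,
\begin{equation}\label{eq:describe}
 n\in A \iff r_{e,n}(\rho)<\infty .
\end{equation}
Indeed, we can then take $H=\{\seq{n}\s : n\in W_e^{\rho\s}\}$, since induction
on the levels in Definition~\ref{def:rank} gives
$r_H(\seq{n}\s)=r_{e,n}(\rho\s)$ for all $n$ and~$\s$.

Suppose that there are no such $e$ and~$\rho$. We build the increasing
enumeration of a set $G\in[A]^\w$ one entry at a time, writing $\rho$ for the
string built so far. At each moment we will have made finitely many
\emph{promises}, each saying that some $r_{e,n}(\rho)$ is, and will
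remain,~$\infty$. Call $x$ \emph{legal} if it is in~$A$, is greater than the
entries of~$\rho$, and can be appended to~$\rho$ without breaking a promise. By
Lemma~\ref{lem:rank}(b), most $x$ are legal.

At stage~$e$, append one legal number, and then choose $n$ for which
\eqref{eq:describe} fails.
\begin{itemize}
\item If $n\in A$ then $r_{e,n}(\rho)=\infty$, and we promise to keep it so.
This ensures that $n\notin W_e^G$.
\item If $n\notin A$ then $r_{e,n}(\rho)$ is an ordinal. While it is not~$0$,
Lemma~\ref{lem:rank}(a) lets us lower it by appending a legal number. After
finitely many steps it is~$0$, which ensures that $n\in W_e^G$.
\end{itemize}
So $W_e^G\ne A$ for all~$e$, contradicting the introenumerability of~$A$.
\end{proof}

\section{Finding introreducible subsets}\label{sec:subsets}

\subsection{Comparing ranks}

The remaining work does not involve~$A$.

\begin{proposition}\label{prop:main}
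Let $H$ be a computable set of nonempty strings with $r_H(\seq{})<\infty$. Then
there is a uniformly introreducible set~$C$ such that $r_H(\seq{c})<\infty$ for
all $c\in C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:subset}, given
Proposition~\ref{prop:main}]
Let $A$ be introenumerable. Choose $\U$ containing~$A$, and take $H$ from
Proposition~\ref{prop:describe}. Then $r_H(\seq{n})<\infty$ for most~$n$, so
$r_H(\seq{})<\infty$ by Lemma~\ref{lem:rank}(b). The set $C$ given by
Proposition~\ref{prop:main} is a subset of~$A$.
\end{proof}

To compare the ranks of two strings, we extend them in turn and see which one
reaches~$H$ first. This gives the right answer provided that each number we
append behaves as most numbers do. The elements of~$C$ will be chosen to behave
in this way for more and more pairs of strings, a property which infinite
subsets inherit.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
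Write $r=r_H$. Call a string~$\tau$ \emph{small} if $r(\tau)\le r(\seq{})$, so
that small strings have ordinal ranks. Let
\[
 R=\{(\s,\tau) : \tau\text{ is small and } r(\s)\le r(\tau)\}.
\]
If $\s\notin H$ and $\tau$ is small, say that $x$ is \emph{good for}
$(\s,\tau)$ when
\begin{equation}\label{eq:good}
 r(\s)\le r(\tau) \iff r(\s x)<r(\tau).
\end{equation}
For all other pairs, every $x$ counts as good. By Lemma~\ref{lem:rank}(a), most
numbers are good for any given pair. Also, goodness is computable from~$R$: a
string $\tau$ is small exactly when $(\tau,\tau)\in R$, and in that case the
left side of \eqref{eq:good} says that $(\s,\tau)\in R$, while the right side
says that $(\s x,\tau)\in R$ and $(\tau,\s x)\notin R$.

Fix a computable list $\pi_0,\pi_1,\dots$ of all pairs of strings, with
$\pi_0=(\seq{},\seq{})$. Let $c_k$ be the least number greater than
$c_0,\dots,c_{k-1}$ which is good for each of $\pi_0,\dots,\pi_k$, and let
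$C=\{c_k : k\in\w\}$. Then $C$ is infinite and $C\le_\Tur R$. Every $c\in C$ is
good for~$\pi_0$, which means that $r(\seq{c})<r(\seq{})<\infty$.

It remains to compute $R$, and so~$C$, uniformly from any $D\in[C]^\w$. We have
$p_D(k)=c_l$ for some $l\ge k$, so $p_D(k)$ is good for $\pi_0,\dots,\pi_k$.
Thus with oracle~$D$ we can find a number which is good for any finitely many
given pairs. Given any~$\s$ and any small~$\tau$, we decide whether
$r(\s)\le r(\tau)$ as follows.
\begin{enumerate}[label=(\roman*)]
\item If $\s\in H$, answer yes.
\item If $\s\notin H$ and $\tau\in H$, answer no.
\item Otherwise, find $x$ which is good for $(\s,\tau)$, and then $y$ which is
good for both $(\tau,\tau)$ and $(\tau,\s x)$. Start again with the pair
$(\s x,\tau y)$.
\end{enumerate}
In (iii), goodness for $(\tau,\tau)$ gives $r(\tau y)<r(\tau)$. So the second
string remains small, and the procedure halts. The answers in (i) and (ii) are
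correct because $H$ is the set of strings of rank~$0$. Step (iii) preserves the
answer, because
\[
 r(\s)\le r(\tau) \iff r(\s x)<r(\tau) \iff r(\s x)\le r(\tau y).
\]
The first equivalence is the goodness of~$x$. If $\s x$ is small, the second is
the goodness of~$y$ for $(\tau,\s x)$ with both sides negated. If $\s x$ is not
small, both sides of the second equivalence are false.

Finally, to decide whether an arbitrary pair $(\s,\tau)$ is in~$R$, run the
procedure on $(\tau,\seq{})$ to learn whether $\tau$ is small. If it is, run
the procedure on $(\s,\tau)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:subset}.

\subsection{Two refinements}\label{sub:refinements}

We record two by-products of the earlier proofs which can be added afterwards.
The first is part of Cintioli's theorem, and follows by the settling time
argument of \cite[Proposition~5.3]{GHPT}.

\begin{corollary}
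Every introenumerable set~$A$ has a uniformly introreducible subset whose
infinite subsets also compute $A$ uniformly.
\end{corollary}

\begin{proof}
Let $C\subseteq A$ be uniformly introreducible. Fix a $C$-computable
enumeration of~$A$, and let $g(k)$ be the least stage by which all of
$A\cap[0,k]$ has appeared. Since $g\le_\Tur C\oplus A$, there is $B\in[C]^\w$
with $B\le_\Tur C\oplus A$ and $p_B\ge g$. Any $D\in[B]^\w$ uniformly
computes~$C$, then $A$ (as $p_D\ge g$), and then~$B$.
\end{proof}

The second is implicit in \cite{GHPT}. We obtain it by deciding only the
relevant part of the ultrafilter, as Avigad does in \cite{Avi}. We use two
standard facts (see \cite{Sac}): the rank of an $A$-computable well-founded
tree is an $A$-computable ordinal, and a recursion along such an ordinal whose
step is arithmetic in~$A$ produces a $\Delta^1_1(A)$ set.

\begin{corollary}
A uniformly introenumerable set~$A$ has a uniformly introreducible subset in
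$\Delta^1_1(A)$.
\end{corollary}

\begin{proof}
Suppose that $W_e^D=A$ for all $D\in[A]^\w$, and let
$H=\{\seq{n}\s : n\in W_e^\s\}$. Consider any $\U$ containing~$A$. If
$r_H(\seq{n})<\infty$, then by Lemma~\ref{lem:rank}(a) we can reach~$H$ from
$\seq{n}$ by appending an increasing string from~$A$, and so $n\in A$. Let $S$
consist of $\seq{}$ and the strings $\seq{n}\s\notin H$ such that $n\in A$ and
$\s$ is an increasing string from~$A$. This is a well-founded $A$-computable
tree, and if $\tau\in S$ then $\tau x\in S\cup H$ for most~$x$. By induction
on~$S$ we get $r_H(\seq{})\le\gamma$, where $\gamma=1+\operatorname{rank}(S)$
does not depend on~$\U$.

We now choose~$\U$. Declare $A$ to be large. By recursion on
$\alpha\le\gamma$, consider the sets
$\{x : \s x\in\bigcup_{\beta<\alpha}H_\beta\}$, one string~$\s$ at a time.
Declare such a set large if this keeps all finite intersections of large sets
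infinite. Otherwise declare its complement large, which does keep them
infinite. These decisions determine~$H_\alpha$, and the sequence
$(H_\alpha)_{\alpha\le\gamma}$ is $\Delta^1_1(A)$. Let $\U$ be a nonprincipal
ultrafilter containing all the large sets. Then the relation~$R$ in the proof
of Proposition~\ref{prop:main} is $\Delta^1_1(A)$, and so is~$C$.
\end{proof}

\section{Completeness}\label{sec:completeness}

We keep two ideas from \cite[Section~4]{GHPT}. First, each element $y$ of~$A$
carries a guess at~$A$, and a suitable smaller element~$x$ certifies that the
guess is right below~$x$. An infinite subset with no such certificates yields a
descending sequence in~$\LL$. Second, we diagonalise by deleting a number
from~$A$ while preserving a computation which says that it is in~$A$.

In \cite{GHPT} each number is permanently assigned to a point of~$\LL$. The
computation being preserved must then be found in the ill-founded part
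of~$\LL$, which is arranged using a Harrison ordering, overspill and a generic
descending sequence. Here we let numbers move. Each node of a tree holds a
finite block of numbers, and a node which sees a useful computation at one of
its extensions takes the numbers involved into its own block. The computation
is then available on every path through the node, whether or not the extension
lies on a path.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The universe of~$\LL$ is a subset of~$\w$. Let $T$ be the tree consisting of
the finite $\LL$-descending sequences and all strings of length at most~$1$. It
has a path if and only if $\LL$ is ill-founded, and each path misses infinitely
many of its nodes. Computably in~$\LL$, list $T$ without repetition as
$\s_0,\s_1,\dots$, with each node appearing before its proper extensions. Fix
also a computable map $y\mapsto(E_y,F_y)$ from $\w$ onto the pairs of finite
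sets which takes each value infinitely often.

At each moment of the construction we have nonempty finite \emph{blocks}
$B_0,\dots,B_{m-1}$, with $\max B_i<\min B_{i+1}$. Initially $m=0$. For $j<m$
we write
\[
 Z_j=\bigcup\{B_i : \s_i\preceq\s_j\}.
\]
For $i,j<m$, we say that $i$ \emph{requires attention through}~$j$ if
$|B_i|=1$, $\s_i\preceq\s_j$, and there is some~$w$ such that
\begin{equation}\label{eq:witness}
 w\in W_{|\s_i|}^{Z_j}\setminus Z_j
 \qquad\text{and}\qquad \max B_i<w<\max Z_j .
\end{equation}
Each stage has two steps.
\begin{enumerate}
\item If some $i$ requires attention, take the least such~$i$, and the least
$j$ for it. Then $i$ \emph{acts}: replace $B_i$ by
$Z_j\cap[\min B_i,\infty)$, discard all later blocks, and set $m=i+1$.
\item \emph{Create} the least number~$y$, greater than all numbers created
earlier, such that $E_y=\bigcup_{i<m}B_i$ and
$F_y=\bigcup\{B_i : \s_i\prec\s_m\}$. Set $B_m=\{y\}$ and increase $m$ by one.
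\end{enumerate}
A number is \emph{lost} when it leaves the union of the blocks; it can never
return. Let $A$ be the set of numbers which are created and never lost. Since
numbers are created in increasing order, $A$ is co-c.e.\ in~$\LL$, uniformly.

When $i$ acts through~$j$, the sets $B_k$ and $Z_k$ for $k<i$ do not change,
the new $Z_i$ is the old~$Z_j$, and the new $B_i$ has at least two elements.
The numbers lost are exactly the elements of blocks which are greater than
$\min B_i$ and lie outside~$Z_j$.

Once the blocks before $B_i$ exist and no $k<i$ acts again, the block $B_i$
exists from the next stage on, and $i$ acts at most once more. By induction,
each block reaches a \emph{final} value. A number can move only to a block of
smaller index, so $A$ is the union of the final blocks. In particular, $A$ is
infinite.

\begin{claim}\label{clm:chain}
At every moment, if $y\in Z_j$ then $F_y=Z_j\cap[0,y)$.
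\end{claim}

\begin{proof}
After step (1), each of the sets~$Z_k$ is one of the previous such sets.
Step~(2) adds the set $F_y\cup\{y\}$, whose greatest element is~$y$. Here $F_y$
is empty if the new block belongs to the root, and otherwise is the set~$Z_k$
of the parent node. So both steps preserve the claim.
\end{proof}

\begin{claim}\label{clm:guess}
Suppose that $n<x<y$, that $x,y\in A$, and that $x\notin F_y$. Then $n\in A$ if
and only if $n\in E_y$.
\end{claim}

\begin{proof}
If $n\in A$ then $n$ was in a block when $y$ was created, so $n\in E_y$. If
$n\in E_y\setminus A$, then $n$ was lost after $y$ was created, when some $i$
acted through some~$j$. At that moment $\min B_i<n<x<y$. Since $x$ and~$y$ were
not lost, both were in~$Z_j$. Then $x\in F_y$ by Claim~\ref{clm:chain}, a
contradiction.
\end{proof}

From now on, $B_i$ and $Z_i$ denote the final values.

\smallskip

Suppose that $\LL$ is well-founded. Given $D\in[A]^\w$ and~$n$, search for
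$x,y\in D$ with $n<x<y$ and $x\notin F_y$. By Claim~\ref{clm:guess}, such a
pair tells us whether $n\in A$. Suppose that there is no such pair. If $x<y$
are elements of~$D$ greater than~$n$, with $x\in B_i$ and $y\in B_j$, then
$x\in F_y\subseteq Z_j$ by Claim~\ref{clm:chain}, and so $\s_i\preceq\s_j$. As
the blocks are finite, $T$ contains an infinite chain, which is impossible.
Hence $A$ is uniformly introreducible.

\smallskip

Suppose that $\LL$ is ill-founded. Let $P$ be any path of~$T$, and let
$Z=\bigcup\{B_j : \s_j\prec P\}$. Then $Z\in[A]^\w$, the set $A\setminus Z$ is
infinite, and the sets $Z_j$ with $\s_j\prec P$ are initial segments of~$Z$.
Suppose that $W_e^Z=A$, and let $\s_i$ be the node of length~$e$ on~$P$.

If $|B_i|>1$, consider the last time that $i$ acted, and a number~$w$ which
satisfied \eqref{eq:witness} for that action. Then
$w\in W_e^{Z_i}\subseteq W_e^Z$. But $w\notin B_i$ and
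$\min B_i<w<\max B_i$, so $w\notin A$, a contradiction.

If $|B_i|=1$, choose $w\in A\setminus Z$ greater than $\max B_i$. Since
$w\in W_e^Z$, condition \eqref{eq:witness} holds for a sufficiently long
$\s_j\prec P$. Once $B_0,\dots,B_j$ have reached their final values, $i$
requires attention through~$j$. Then some $k\le i$ acts and changes~$B_k$,
again a contradiction.

So $A$ is not c.e.\ in~$Z$, and $A$ is not introenumerable.
\end{proof}

\end{document}
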